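# One irreducible section forces splice type, and the Casson Invariant Conjecture in low multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study surface singularities whose link is an integral homology sphere. We show that a hypersurface of this kind is of splice type if and only if a single smooth surface cuts it in an irreducible curve. We also show that all such hypersurfaces of multiplicity at most 6, and all such Gorenstein singularities of multiplicity at most 4, are of splice type. The Casson Invariant Conjecture follows in all these cases. Finally, we answer a question of Neumann and Pichon on principal knots, for integral homology spheres.

## 1. Introduction

Throughout, $(X,0)$ is a normal complex surface singularity whose link $\Sigma$ is an integral homology sphere, and $(\mathcal O,\mathfrak m)$ is its local ring. When $X$ is a complete intersection, Neumann and Wahl posed two problems.

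* **Casson Invariant Conjecture** [NW1]. The Casson invariant of $\Sigma$ is one eighth of the signature of the Milnor fibre.
* **Splice type problem** [NW3], [W, §3]. Is $X$ of splice type?

Némethi and Okuma [NO] proved the conjecture for singularities of splice type, so a positive answer to the second problem implies the first. A positive answer is known for weighted homogeneous singularities [N], for suspensions $z^n=f(x,y)$ and hence in multiplicity two [NW3], and for explicit families such as [MV]. For Gorenstein singularities the answer is negative in general [LMN]. To my knowledge, both problems were open already in multiplicity three.

An *end curve function* for a leaf of a resolution graph is a function whose divisor is a curvette of that leaf. The known general criterion is the following.

**End Curve Theorem** [NW3, Theorem 4.1]. *$X$ is of splice type if and only if every leaf of the minimal good resolution has an end curve function. These functions then generate $\mathfrak m$.*

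Almirón, Moyano-Fernández and Olivares-Fernández [AMO] study the semigroups and Poincaré series of end curves, assuming that $X$ is of splice type. We go in the opposite direction and use semigroups to produce the end curves.

**Theorem 1.** *A hypersurface $X\subset\mathbb C^3$ is of splice type if and only if some smooth surface germ meets $X$ in an irreducible curve. This holds, for example, if $X$ contains a smooth curve through $0$.*

The curve need not be an end curve, and nothing is assumed about the splice diagram.

**Theorem 2.** *$X$ is of splice type, and so satisfies the Casson Invariant Conjecture, if*

*(a) $X$ is a hypersurface of multiplicity at most $6$, or*

*(b) $X$ is Gorenstein of multiplicity at most $4$.*

Theorems 1 and 2(a) follow from a result valid in every codimension. A *tower* is a chain of rings $R_0\subset\dots\subset R_k$ with $R_{i+1}=R_i[Z]/(\Psi_i)$ and $\Psi_i$ monic. It is *graded* if the $\Psi_i$ are homogeneous. A *divisor* is an exceptional curve $E$ of a good resolution, and $X_E$ is obtained by contracting all the other exceptional curves. We say that $E$ *separates* $x,y\in\mathfrak m$ if the strict transforms of $x=0$ and $y=0$ on $X_E$ are disjoint.

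**Theorem 3.** *If $\mathcal O$ is a tower over $\mathbb C\{x,y\}$ and some divisor separates $x$ and $y$, then $X$ is of splice type.*

Neumann and Pichon [NP, §4] asked whether a knot in a splice singularity is cut out by a function exactly when its splice diagram satisfies the semigroup condition. They observed that an integral homology sphere counterexample would give a complete intersection that is not of splice type. There is no such counterexample.

**Theorem 4.** *Let $X$ be of splice type.*

*(a) The knot type of an irreducible curve germ on $X$ is cut out by a function if and only if its splice diagram satisfies the semigroup condition.*

*(b) Any finite set of pairwise non-associate prime elements of $\mathcal O$ is part of a complete system of end curve functions on some good resolution.*

By (b) and [AMO, §4], the identity of [CDG] between Poincaré series and Alexander polynomial holds for every reduced curve with Cartier branches on a singularity of splice type.

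The two problems remain open in general. The proof of Theorem 2(a) breaks down at multiplicity 7.

To prove Theorem 3 we walk through the resolution graph, from the separating divisor to each leaf, and determine the graded ring of each divisor on the way. Approximate roots show that these rings are towers, after inverting one element. The homology sphere condition then forces them to be monomial.

We write $\mathbb C[t^S]$ for the ring of a numerical semigroup $S\subset\mathbb N=\{0,1,\dots\}$.

## 2. The graded ring of a divisor

Every good resolution graph of $X$ is a unimodular tree of rational curves. Fix a divisor $E$ with valuation $v_E$. Put $R_E=\operatorname{gr}_{v_E}\mathcal O$, and write $\bar f$ for the initial form of $f$.

A *flag* is a pair $(E,P)$ with $P\in E$. Its *branch* is the connected component through $P$ of the union of the other exceptional curves. Let $d_P$ be the determinant of the branch, with $d_P=1$ if the branch is empty. The $d_P$ are pairwise coprime. Put $N=\prod d_P$. The flag is *essential* if $X_E$ or the curve $E\subset X_E$ is singular at $P$.

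On $X_E$ we have $E^2=-1/N$. For a curve germ $C$ on $X$, put $\rho_P(C)=d_P\,(C\cdot E)_P$, computed on $X_E$. If $C$ is a curvette of a divisor $E'$ in the branch, this is the product of the determinants of the subtrees of the branch hanging off the path from $E$ to $E'$; see [EN] and [NW2, §12]. So $\rho_P(C)$ is an integer, positive exactly when $C$ passes through $P$. Writing $\rho_P(f)=\rho_P(\operatorname{div}f)$, we have

$$v_E(f)=\sum_P\frac N{d_P}\rho_P(f),\qquad \rho_P(f)=d_P\operatorname{ord}_P(f|_E)\ \text{ if }v_E(f)=0. \tag{1}$$

Thus $\rho_P(f)$ depends only on $\bar f$.

Every finitely supported integer vector $(r_P)$ is attained by a homogeneous fraction, unique up to a scalar. Indeed, we may reduce to $\sum r_P/d_P=0$. Coprimality then gives $d_P\mid r_P$, and $(r_P/d_P)$ is a principal divisor on $E\cong\mathbb P^1$.

Let $t_P$ correspond to the unit vector at $P$, and let $A\supset R_E$ be the ring generated by the $t_P$. Its homogeneous elements are the monomials $c\prod t_P^{r_P}$ with all $r_P\ge0$. We have $\deg t_P=N/d_P$, and the elements $t_P^{d_P}$ represent the lines of the plane $A_N$. The point $P$ corresponds to a $\mathbb C^*$-orbit in $\operatorname{Spec}A$ with stabilizer $\mu_{d_P}$.

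We call such a ring a *Brieskorn ring*. After dividing degrees by their gcd, these are exactly the normal positively graded surface rings with integral homology sphere link [N]. A graded subring $R\subset A$ is *cuspidal* if $\operatorname{Spec}A\to\operatorname{Spec}R$ is finite, birational and bijective.

**Lemma 2.1.** *Suppose that $E$ separates $a$ and $b$, and choose $i,j>0$ with $iv_E(a)=jv_E(b)$.*

1. *$X_E$ is the normalized blow-up of $(a^i,b^j)$.*
2. *$A[1/\bar a]$ is the normalization of $R_E[1/\bar a]$, and the map of spectra is finite and bijective.*
3. *If $\rho_P(a)=0$ and $d_P=1$, then $(E,P)$ is inessential if and only if $R_E[1/\bar a]$ is regular along the orbit $P$.*

*Proof.* By normality, $a^i/b^j$ or its inverse is regular at each point of $X_E$. This function is nonconstant on $E$, which proves 1.

The complement $U$ of the strict transform of $a=0$ is therefore affine. With $I_n=\Gamma(U,\mathcal O_U(-nE))$ we have $R_E[1/\bar a]=\bigoplus I_n/I_{n+1}$. This ring is finite over $(I_0/I_1)[\bar a^{\pm1}]$, and $I_0/I_1$ is the coordinate ring of $E\cap U$. So the map in 2 is the normalization. It is bijective on the sets of orbits, because the branches are disjoint.

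The local class group of $(X_E,P)$ is an extension of a group of order $d_P$ by a complex vector space [Mu]. The class of $E$ is torsion, so $d_PE$ is Cartier at $P$. A local equation gives an element of degree $d_P$ that does not vanish on the orbit $P$. Hence the two stabilizers agree, which proves 2.

If $d_P=1$, then $E$ is a reduced Cartier divisor at $P$, and the spectrum is locally $E\times\mathbb C^*$. This proves 3. ∎

For a flag $(E,P)$ put

$$\sigma_P=\sum_{Q\ne P}\frac{N}{d_Pd_Q}\rho_Q,\qquad \nu_{E,P}=(\rho_P,\sigma_P).$$

Then $v_E=(N/d_P)\rho_P+d_P\sigma_P$. So $\nu_{E,P}$ is a rank two valuation, with values ordered lexicographically by $(v_E,\rho_P)$. Let $\Gamma(E,P)\subset\mathbb N^2$ be its value semigroup on $\mathcal O$. For a graded subring $R\subset A$, define $\Gamma(R,P)$ in the same way from homogeneous elements. The flag is *split* if this semigroup is a product of two numerical semigroups.

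**Lemma 2.2.** *Let $E,E'$ meet at $P$ in a good resolution. Suppose that $\Gamma(E,P)$ is generated by the values of functions $u_1,\dots,u_n$ whose strict transforms avoid $P$. Then their values also generate $\Gamma(E',P)$, which is $\Gamma(E,P)$ with its coordinates exchanged.*

*Proof.* The product formula for $\rho$ shows that $\nu_{E',P}(u_i)$ is $\nu_{E,P}(u_i)$ with its coordinates exchanged.

Let $f\ne0$. By successive subtraction, write $f=\sum c_\alpha u^\alpha+g$, where the monomials have distinct values and $v_E(g)$ is as large as we like. By Izumi's inequality we can arrange $v_{E'}(g)>v_{E'}(f)$. Then $\nu_{E',P}(f)$ is the value of one of the monomials. ∎

Call a graded subring $R\subset A$ *standard* if it has one of the following forms.

* **(I)** $A=\mathbb C[t_P,t_Q]$ and $R=\mathbb C[t_P^S]\otimes\mathbb C[t_Q^{S'}]$, for two points $P,Q$.
* **(II)** There are numerical semigroups $S_P\ni d_P$ such that the homogeneous elements of $R$ are the monomials with all $r_P\in S_P$.

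If at most two $d_P$ exceed 1, then (II) implies (I). We will also use the following remark.

$(\ast)$ *If $R$ has type (I) and contains a positive power of $t_{P'}$ for a third point $P'$, then $d_P\in S$, $d_Q\in S'$, and $R$ has type (II).*

To see this, expand $(t_P^{d_P}-c\,t_Q^{d_Q})^m$.

**Lemma 2.3.** *If $R_E$ is standard, then every essential flag on $E$ is split. If moreover $E$ is a leaf of the minimal good resolution, then it has an end curve function.*

*Proof.* In type (II) every flag is split. In type (I) the flags at $P$ and $Q$ are split, and the others are inessential by Lemma 2.1.

For a leaf we need $t_P\in R_E$ for some point $P$ other than the point of attachment. In type (II) any such point works, since $d_P=1$. In type (I), one of the two distinguished points is not the point of attachment. Its flag is inessential, so its semigroup is $\mathbb N$ by Lemma 2.1. ∎

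## 3. Approximate roots

The next lemma uses the method of Abhyankar and Moh [AM]. For local domains dominated by the valuation it is proved in [AC]. We need it for other domains too.

**Lemma 3.1.** *Let $\Lambda'$ be a domain that is a tower over a $\mathbb C$-algebra $\Lambda$. Let $v$ be a discrete valuation of $\operatorname{Frac}\Lambda'$, trivial on $\mathbb C$, which is the only extension of its restriction to $K=\operatorname{Frac}\Lambda$. Then $\operatorname{gr}_v\Lambda'$ is a graded tower over $\operatorname{gr}_v\Lambda$.*

*Proof.* We may assume $\Lambda'=\Lambda[z]=\Lambda[Z]/(\Psi)$. Then $\Psi$, of degree $n$, is irreducible over the completion of $K$.

Call a monic $\varphi\in K[Z]$ of degree $m<n$ *key* if

$$\sum a_i\varphi^i\mapsto\min v\big(a_i(z)\varphi(z)^i\big)\qquad(\deg a_i<m)$$

is a valuation with graded ring $L[\Phi]$. Here $L$ is the graded field of initial forms of polynomials of degree $<m$, and $\Phi$ is the initial form of $\varphi$. The polynomial $Z$ is key.

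We use two facts from MacLane's theory [Mac], [MN], valid for every key $\varphi$.

* The initial form of $\Psi$ is monic of degree $k=n/m$ in $\Phi$. It is a power of the minimal polynomial $H\in L[\Phi]$ of $\overline{\varphi(z)}$.
* Any monic lift of $H$ of degree $m\deg H<n$ is again key.

Suppose inductively that $\varphi\in\Lambda[Z]$ is key. Suppose also that the initial forms of the elements $a(z)$, with $a\in\Lambda[Z]$ of degree $<m$, span a graded tower $M$ over $\operatorname{gr}\Lambda$. Write $\Psi=\varphi^k+a_1\varphi^{k-1}+\cdots$.

If $\deg H=1$, then $a_1\neq0$ and $\varphi+a_1/k$ lifts $H$. Replace $\varphi$ by it. This lowers $\deg a_1$, so after finitely many replacements $\deg H\ge2$.

A power of the monic polynomial $H$ lies in $M[\Phi]$. Solving for the coefficients recursively gives $H\in M[\Phi]$. So $H$ has a monic lift in $\Lambda[Z]$, and the polynomials of degree $<m\deg H$ have graded ring $M[\Phi]/(H)$. Continue until the degree is $n$. ∎

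We also note that connected components of a tower form a tower over the corresponding component of its base. Indeed, over a connected ring, a direct factor of $\Lambda[Z]/(\Psi)$ is projective of some constant rank $r$. It has basis $1,Z,\dots,Z^{r-1}$, as one checks on fibres.

## 4. Cuspidal curves

Let a finite cyclic group $G$ act on an irreducible affine curve with ring $B$ and normalization $\tilde B$. Stabilizers are taken in the quotient of $G$ that acts effectively. Call $B$ *cuspidal* if:

* the normalization is bijective and there is one place at infinity;
* $\tilde B^G=\mathbb C[u]$, and the stabilizers of distinct orbits have coprime orders.

Kummer theory then gives

$$\tilde B=\mathbb C[u,z_1,\dots,z_k]/(z_i^{p_i}-u+c_i),$$

with distinct $c_i$ and pairwise coprime $p_i>1$. We call the $k$ orbits over the $c_i$ *special*.

Given the first condition, the second says that for every prime $p$ the quotient by the prime-to-$p$ part of $G$ is rational. Analytic irreducibility descends along flat maps. Hence a $G$-stable subring over which $B$ is finite and flat is also cuspidal.

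Call a cuspidal curve *standard* if

* **(I)** $B=\mathbb C[\tau^S]$ for an eigenfunction $\tau$ with $\tilde B=\mathbb C[\tau]$, or
* **(II)** $u\in B$.

In case (II), $B$ is smooth off the special orbits, because there the action is free and the quotient is smooth. Its completed local rings over $c_i$ contain $z_i^{p_i}$ and are $\mu_{p_i}$-stable, so they equal $\mathbb C[[z_i^{S_i}]]$ with $p_i\in S_i$. Each eigenspace of $B$ is a rank one $\mathbb C[u]$-module, determined by its localizations. Therefore $B$ is spanned by the $u^j\prod z_i^{s_i}$ with $s_i\in S_i$. In particular, (II) implies (I) if $k\le1$.

**Lemma 4.1.** *Let $B$ have bijective normalization $\mathbb C[\tau]$ and trivial dualizing module. Then $B$ has at most one singular point.*

*Proof.* A generator of the dualizing module is $d\tau/\prod_{i=1}^r(\tau-\tau_i)^{n_i}$, where $n_i\ge2$ are the conductor exponents. Its residues vanish, because the singular points are unibranch. If $r\geq1$, it thus has a rational primitive of degree $\sum(n_i-1)$ with a zero of order $\sum n_i-1$ at infinity. Hence $r=1$. ∎

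**Proposition 4.2.** *Let a cuspidal curve $B$ be a tower, generated by eigenfunctions, over a $G$-stable subring $B'$. If $B'$ is standard with trivial dualizing module, then so is $B$. This applies in particular if $B'$ is smooth.*

*Proof.* Triviality of the dualizing module passes up a tower. We may assume that $B=B'[z]$ has one step and that $G$ acts effectively on $B$.

Let $H$ be the kernel of the action on $B'$, of order $h$. It acts faithfully on $z$, so the minimal polynomial of $z$ is a polynomial in $Z^h$. Splitting the step as $B'\subset B'[z^h]=B^H\subset B$ leaves two cases.

*Case 1: $B'=B^H$ and $z^h=\varphi\in B'$, with $h>1$.*

If $u\in B'$ we are done. Otherwise $B'=\mathbb C[w^S]$, where $p=|G/H|\notin S$. The points over the zeros of $\varphi$ are fixed by $H$, so they form a single orbit. Up to a scalar, $\varphi=w^j$ or $\varphi=(w^p-c)^m$ with $c\ne0$. The latter would give $p\in S$. So $\varphi=w^j$, and $\gcd(j,h)=1$ by irreducibility. Thus $B=\mathbb C[\tau^{hS+j\mathbb N}]$.

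*Case 2: $G$ acts effectively on $B'$, and the degree is $n\ge2$.*

The map of the normalized quotients is a polynomial $\Pi$ of degree $n$. Let $c$ be the value of a special orbit of $B'$, with stabilizer of order $p$. A root of $\Pi-c$ of multiplicity $e$ has stabilizer of order $p/\gcd(p,e)$.

By coprimality at most one root is simple. So there are at most $(n+1)/2$ roots. Equality requires both a simple and a double root, which forces $p=2$. Two fibres of a polynomial contain at least $n+1$ points together. So two special orbits of $B'$ would both have $p=2$, which is impossible. Hence $B'=\mathbb C[w^S]$.

The special orbits of $B$ lie over $w=0$. The stabilizer of each is either $G$ or the kernel of the character of $z$. By coprimality there is at most one, so $\tilde B=\mathbb C[\tau]$.

If $S=\mathbb N$, then $B$ is a plane curve homeomorphic to $\mathbb C$. By the Lin–Zaidenberg theorem [LZ], it is smooth or isomorphic to $\mathbb C[\tau^a,\tau^b]$. Since $G$ fixes the singular point, $B$ is standard.

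If $S\ne\mathbb N$, then every point over $w=0$ is singular, by flatness. By Lemma 4.1 there is only one, so we may take $w=\tau^n$. Let $\zeta$ be a primitive $n$-th root of unity. The normalization is injective, so $z(\zeta\tau)-z(\tau)$ vanishes only at $0$ and is a monomial. Thus $z=c\tau^j+r(w)$ with $n\nmid j$. Since $r=\operatorname{Tr}(z)/n\in B'$, we get $B=B'[\tau^j]$, which is monomial. ∎

## 5. From curves to graded rings

Let $R$ be a graded subring of a Brieskorn ring $A$. Fix a point $Q$, and put $t=t_Q$ and $d=d_Q$. Assume that $t^m\in R$ for some $m>0$, and that $A[1/t]$ is a bijective normalization of $R[1/t^m]$.

Then $t\in R[1/t^m]$, because the étale cover $T^m=t^m$ is topologically trivial. Put

$$B(R,Q)=R[1/t^m]/(t-1).$$

This is a cuspidal curve for $G=\mu_{N/d}$, with normalization $A/(t-1)$. It is a connected component of $R/(t^m-1)$. The pole order at infinity of the image of a homogeneous element is $\sigma_Q$.

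**Lemma 5.1.** *Let $R$ be cuspidal. Suppose that $\Gamma=\Gamma(R,Q)$ contains nonzero elements $(m,0)$ and $(0,m')$, and that $\mathbb C[\Gamma]$ is finite and free over the polynomial ring they generate. Then $\Gamma$ is split.*

*Proof.* Freeness gives $\Gamma=(\Gamma+\mathbb Z(m,0))\cap(\Gamma+\mathbb Z(0,m'))$. The first set contains $\pm(1,0)$, since $t\in R[1/t^m]$. The second contains $\pm(0,1)$, since by bijectivity the degrees of the elements not vanishing at $Q$ have gcd $d$. So the two sets have the forms $\mathbb Z\times S'$ and $S\times\mathbb Z$. ∎

**Lemma 5.2.** *Suppose that $\Gamma(R,Q)=S\times S'$ is split and that $B=B(R,Q)$ is standard. Then $R$ is standard. If at most one $P\ne Q$ has $d_P>1$, then $R=\mathbb C[t^S]\otimes\mathbb C[t_{P_0}^{S'}]$ for some $P_0$.*

*Proof.* We have $t^S\subset R$, and $S'$ is the semigroup of pole orders of $B$. Let $\tilde R\supset R$ be spanned by the homogeneous elements of $A$ whose images lie in $B$.

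*Suppose that $B$ has type (I).* Then $\tilde R=\mathbb C[t][z^{S'}]$ for some $z=t_{P_0}$. If $S'=\mathbb N$, we may choose $z\in R$. Then $R=\mathbb C[t^S][z]$, since the two rings have the same values.

Assume $S'\ne\mathbb N$. For $\sigma\in S'$ choose a homogeneous $e_\sigma\in R$ with $e_\sigma\equiv z^\sigma \pmod t$. By subtracting multiples of elements $t^se_{\sigma'}$ with $s\in S$, arrange that $e_\sigma-z^\sigma$ is zero or has $t$-order outside $S$.

Suppose that some difference is nonzero, and let $j$ be the least order that occurs. Then

$$e_\sigma\equiv z^\sigma+c_\sigma t^jz^{\sigma-l}\pmod{t^{j+1}}$$

for a fixed $l>0$. The element $e_\sigma e_{\sigma'}-e_{\sigma+\sigma'}\in R$ cannot have order $j$. So $c_\sigma$ is additive, and $c_\sigma=c\sigma$ with $c\ne0$. Hence $\sigma-l\in S'$ for every nonzero $\sigma\in S'$. This forces $S'=\mathbb N$, a contradiction. Therefore $e_\sigma=z^\sigma$, and $R=\mathbb C[t^S]\otimes\mathbb C[z^{S'}]$.

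*Suppose that $B$ has type (II), with $k\ge2$.* Write $z_i=t_{P_i}$ for the special points, scaled so that $z_1^{p_1}-z_2^{p_2}$ is a nonzero multiple of $t^d$. Then $\tilde R$ is spanned by the $t^jM$, where $M=\prod z_i^{s_i}$ and $s_i\in S_i$.

We claim that $d\in S$. Suppose not. For each $M$ choose $e\in R$ of the same degree with $e\equiv M\pmod t$. In a local coordinate $\theta$ at $Q$, write

$$e/M=1+\kappa(M)\theta+O(\theta^2).$$

Since $d\notin S$, the number $\kappa(M)$ does not depend on $e$. It is therefore additive: $\kappa(M)=\sum\kappa_is_i$.

If $s$ is the least element of $S_i$ not divisible by $p_i$, then $z_i^s$ spans its degree in $\tilde R$. So every $\kappa_i=0$. The lifts of $z_1^{p_1}$ and $z_2^{p_2}$ then have a difference with $\rho_Q=d$. This contradiction proves the claim.

Now let $h\in\tilde R$ be homogeneous with $\rho_Q(h)=0$. Subtracting an element of $R$ leaves either zero or $t^{jd}h'$, where $h'$ is of the same kind and has smaller degree. By induction $h\in R$. So $R$ has type (II), with semigroups $S$ and $S_i$. ∎

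**Proposition 5.3.** *A cuspidal graded tower $R$ over a positively graded polynomial ring $\mathbb C[x,y]$ is standard.*

*Proof.* **Every ring $R'$ in the tower is cuspidal.** Its normalization is bijective, by flatness. Let $V$ and $V'$ be the punctured spectra of $R$ and $R'$. We must show that $H_1(V';\mathbb Z)=0$.

Otherwise $V'$ has a nontrivial connected finite cyclic cover $V''$. Since $H_1(V;\mathbb Z)=0$, the map $V\to V'$ factors through a finite flat map $V\to V''$. The trace makes $\mathcal O(V'')$ a direct summand of $\mathcal O(V)=R$, so it is finite and flat over $R'$. Its discriminant can vanish only at the origin, so it vanishes nowhere. As $\operatorname{Spec}R'$ is contractible, the cover is trivial, a contradiction.

By induction we may assume that $R=R'[z]$ with $R'$ standard. Primes will denote the data of $R'$. As in Proposition 4.2, there are two cases.

**Case 1: $R'=R^{\mu_h}$ and $z^h=\varphi\in R'$, with $h>1$.** Every orbit on which $\varphi$ vanishes is fixed by $\mu_h$, so there is only one. Thus $\varphi=(t'_P)^m$ up to a scalar, with $\gcd(m,h)=1$. By $(\ast)$, either $R'$ has type (II), or $P$ is one of its two distinguished points. In both cases $R$ has the same type, with $S_P$ replaced by $hS_P+m\mathbb N$.

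**Case 2: $\mathbb C^*$ acts effectively on $R'$, and the degree is $n\ge2$.** Put $c=\deg z$. The map $\operatorname{Proj}A\to\operatorname{Proj}A'$ has degree $n$. Pulling back a general $t'_{P'}$ gives $N'=nN$.

Let $P$ lie over $P'$ with ramification index $e_P$. Then $d_{P'}\mid d_Pe_P$, by (1). By bijectivity, $d_P=d_{P'}$ if $z$ vanishes at $P$, and $d_P=\gcd(d_{P'},c)$ otherwise. At most one point over $P'$ is of the first kind. Hence:

* if $\gcd(d_{P'},c)>1$, then $P'$ has a single preimage, by coprimality;
* otherwise $d_{P'}\mid e_P$ at every preimage where $z\ne0$.

In either case $P'$ has at most $\lceil n/d_{P'}\rceil$ preimages.

By Riemann–Hurwitz, any three points have at least $n+2$ preimages together. So any three of the $d_{P'}>1$ satisfy $\sum1/d_{P'}\ge1$, and must be $2,3,5$. Then $N'=30$ and $n\mid30$. But $\lceil n/2\rceil+\lceil n/3\rceil+\lceil n/5\rceil=n+1$ for every divisor $n>1$ of $30$. Hence at most two $d_{P'}$ exceed 1, and

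$$R'=\mathbb C[\xi^S]\otimes\mathbb C[\eta^{S'}],\qquad \deg\xi=a,\quad\deg\eta=b,\quad N'=ab .$$

Suppose that $\xi=0$ has a single preimage $Q$. Apply Lemma 3.1 to the $t_Q$-adic valuation. It shows that $\mathbb C[\Gamma(R,Q)]$ is finite and free over $R'$, so the flag is split by Lemma 5.1. The curve $B(R,Q)$ is a tower over $\mathbb C[\eta^{S'}]$, which is a complete intersection because $R'$ is. Proposition 4.2 and Lemma 5.2 show that $R$ is standard. The same argument applies to $\eta=0$.

Now assume that both points have several preimages. Then $\gcd(c,ab)=1$.

Suppose that $z$ vanishes at a point over $\xi=0$. Then $b\mid N$, so $n\mid a$ and $a\nmid N$. Thus $z$ does not vanish over $\eta=0$, and all ramification indices there are multiples of $a$. This gives a single preimage, a contradiction. By symmetry, $z$ vanishes over neither point. It follows that $N=1$, $n=ab$ and $a,b>1$.

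So $\xi,\eta,z$ are binary forms of degrees $a,b,c$, no two of which have a common factor. They map $\mathbb C^2$ bijectively onto a surface $\Psi=0$ of weighted degree $abc$.

*Subcase $c=1$.* Here $z=t_Q$ for some $Q$. By Lemma 4.1, $R/(z-1)$ has at most one singular point. Since $\xi=0$ and $\eta=0$ each have several preimages, flatness gives $S=S'=\mathbb N$. After scaling, $R/zR=\mathbb C[\xi,\eta]/(\xi^b-\eta^a)$ is a domain, so $\Gamma(R,Q)=\mathbb N\times\langle a,b\rangle$. The plane curve $R/(z-1)$ is standard by [LZ], and Lemma 5.2 applies.

*Subcase $c>1$.* We show that this is impossible. (It is a special case of Lê's conjecture; see [P].) The curve $C=\{\Psi=0\}\subset\mathbb P(a,b,c)$ avoids the three vertices and is homeomorphic to $\mathbb P^1$. By adjunction, its Milnor numbers add up to $abc-a-b-c+2$.

The Milnor fibre $M=\{\Psi=1\}$ is a cyclic cover of degree $abc$ of the complement of $C$, branched only at the vertices. So $\chi(M)=-2abc+ab+bc+ca$. For a surface in $\mathbb C^3$, $b_1(M)$ is at most the sum of the transversal Milnor numbers over the branches of the singular locus [S]. Thus

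$$1+2abc-ab-bc-ca\le b_1(M)\le abc-a-b-c+2 .$$

This says $(a-1)(b-1)(c-1)\le0$, a contradiction. ∎

## 6. Proof of Theorem 3

Away from the separating divisor, a valuation of $\mathbb C^2$ may have several extensions to $X$. The next lemma isolates one of them.

**Lemma 6.1.** *Let $\mathcal O$ be a tower over $\mathcal O_0=\mathbb C\{x,y\}$. Let $(E,Q)$ be a split flag such that $\bar y$ is a scalar multiple of a power of $t_Q$. Then $B(R_E,Q)$ is standard.*

*Proof.* Since the flag is split, $E$ separates $y$ from some function. So Lemma 2.1 applies, and $B(R_E,Q)$ is cuspidal. By Proposition 4.2, it is enough to show that $R_E[1/\bar y]$ is a graded tower over a regular ring. One then sets $\bar y=1$ and takes connected components.

Let $F$ be the divisor over $\mathbb C^2$ that lies under $E$. Let $g\in\mathcal O_0$ define a general curvette of $F$, and take $w=g^i/y^j$ with $i,j>0$ and $v_F(w)=0$. By Lemma 2.1 for $\mathbb C^2$, the ring

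$$\Omega_0=\{h\in\mathcal O_0[1/y]:v_F(h)\ge0\}$$

is the chart $w\ne\infty$ of the normalized blow-up of $(g^i,y^j)$. Its integral closure $\Omega$ in $\operatorname{Frac}\mathcal O$ is the corresponding chart over $X$. The components of $\operatorname{Spec}\Omega/(y)$ correspond to the extensions of $v_F$, and $w$ is nonconstant on each.

On $X_E$ the function $w$ is regular at every $P\ne Q$, so it is constant on the branch at $P$. Thus all the other extensions lie in the branch at $Q$, and $Q$ is a pole of $w|_E$. Hence $E\setminus\{Q\}$ is a connected component of $\operatorname{Spec}\Omega/(y)$.

Lift the corresponding idempotent to the $y$-adic completion of $\Omega$, and invert $y$. Let $\Lambda_0$ be the $v_F$-adic completion of $\mathcal O_0[1/y]$, and let $\Lambda$ be the $v_E$-adic completion of $\mathcal O[1/y]$. The idempotent exhibits $\Lambda$ as a direct factor of $\mathcal O\otimes_{\mathcal O_0}\Lambda_0$. So $\Lambda$ is a tower over $\Lambda_0$, and $v_E$ is the only extension of $v_F$ to it. By Lemma 3.1, $R_E[1/\bar y]$ is a graded tower over $R_F[1/\bar y]$.

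It remains to see that the latter ring is regular. Consider the minimal sequence of point blow-ups producing $F$. After the last blow-up at a smooth point of the reduced total transform of $y=0$, all centres are double points. So every branch at $F$ not in the direction of $y=0$ is empty, or is a chain attached at one end.

A curvette at the far end of such a chain has $\rho_P=1$, and it is principal on $\mathbb C^2$. For an empty branch use a curvette of $F$ itself. Thus $R_F$ contains every $t_P$ except possibly the one dividing $\bar y$. That one lies in $R_F[1/\bar y]$, by the beginning of §5. So $R_F[1/\bar y]$ is a localization of a Brieskorn ring away from its vertex, and is regular. ∎

*Proof of Theorem 3.* Let $E_0$ separate $x$ and $y$. By Lemma 2.1, $v_{E_0}$ is the only extension of a monomial valuation of $\mathbb C\{x,y\}$. By Lemmas 3.1 and 2.1, $R_{E_0}$ is a cuspidal graded tower over $\mathbb C[\bar x,\bar y]$. By Proposition 5.3 it is standard.

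Let $W$ be a leaf of the minimal good resolution. Consider the path from $E_0$ to $W$ in a good resolution containing both. Every forward flag along this path is essential, because its branch contains $W$. One of the two coordinates, say $y$, has no zeros in the forward direction at $E_0$. So at any later divisor of the path, Lemmas 6.1 and 5.2 give the implication

$$\text{the backward flag is split}\ \Longrightarrow\ \text{the graded ring is standard}. \tag{2}$$

We show that standardness passes from a divisor $E$ of the path to the next one, $E'$. By Lemma 2.3, the forward flag at $E$ is split, with semigroup $S\times S'$. Let $M$ bound the generators of $S$.

Subdivide the edge $EE'$ by blowing up all its double points, and do this $M$ times. Along the edge, the forward $\rho$-value of a curvette of a new divisor is the sum of those of its two neighbours. Here $E$ is assigned its forward determinant, and all these values are positive integers. So any curve through a double point of the subdivided edge has forward $\rho$-value greater than $M$.

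Functions that realize the generators of $S\times S'$ therefore avoid the next double point. By Lemma 2.2, the backward flag $(D,Q)$ of the next divisor $D$ has semigroup $S'\times S$.

If $D\ne E'$, then $D$ has valency two. Lemmas 6.1 and 5.2 give $R_D=\mathbb C[t_Q^{S'}]\otimes\mathbb C[t_{P_0}^S]$. The forward flag at $D$ is essential, so its point is $P_0$, and its semigroup is again $S\times S'$. We can thus repeat the argument with the same $M$ until we reach $E'$. There (2) applies.

By induction $R_W$ is standard, so $W$ has an end curve function by Lemma 2.3. This holds for every leaf, and the End Curve Theorem finishes the proof. ∎

## 7. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $y=0$ be a smooth surface meeting $X$ in an irreducible curve. Choose coordinates $x,y,z$ so that the $z$-axis is not contained in $X$. By Weierstrass preparation, $\mathcal O$ is a tower over $\mathbb C\{x,y\}$.

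In an embedded resolution of $xy=0$, blow up the point where the strict transform of $y=0$ meets the exceptional curve. The new divisor separates $x$ and $y$, so Theorem 3 applies.

Conversely, if $X$ is of splice type, its end curve functions generate $\mathfrak m$. One of them is then the restriction of a coordinate.

Finally, intersection numbers of distinct curve germs on $X$ are positive integers. A general hyperplane section meets a smooth curve with intersection number 1. So if $X$ contains a smooth curve, this section is irreducible. ∎

For Theorem 2, take a good resolution on which $\mathfrak m$ becomes $\mathcal O(-Z)$. Write $Z=E_1^*+\dots+E_r^*$ in terms of dual cycles, with repetitions allowed. Here $r$ is the number of branches of a general hyperplane section. The numbers $\ell_{ij}=-E_i^*\cdot E_j^*$ are positive integers, and

$$\operatorname{mult}X=\sum_{i,j}\ell_{ij}\ge r^2,\qquad \ell_{12}^2<\ell_{11}\ell_{22}\ \text{ if }E_1\ne E_2. \tag{3}$$

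So $r\le2$ in both parts. Let $x,y$ be general linear forms.

*Proof of Theorem 2(a).* If $Z=rE_1^*$, then $E_1$ separates $x$ and $y$, and Theorem 3 applies.

Otherwise (3) gives $\ell_{12}=1$. Up to order, $(\ell_{11},\ell_{22})$ is $(1,2)$, $(1,3)$ or $(2,2)$.

The function $y/x$ has degree one on $E_1$ and $E_2$, and is constant on the other exceptional curves. After a blow-up, $E_1$ and $E_2$ are not adjacent. Let $T$ be the connected component of the remaining exceptional curves that joins them.

Replace $y$ by $y-cx$ so that $y/x$ vanishes on $T$. After further blow-ups, the strict transform of $y=0$ meets only $T$ and avoids the double points. That of $x=0$ consists of curvettes $K_1,K_2$ of $E_1,E_2$.

Give each component $C$ of $y=0$, counted with multiplicity, the vector $(\alpha,\beta)=(C\cdot K_1,\,C\cdot K_2)$. These vectors add up to $(\ell_{11}+1,\ell_{22}+1)$. The ratio $\alpha/\beta$ depends only on the vertex at which $C$ leaves the path from $E_1$ to $E_2$. It is strictly monotone along the path, because edge determinants are positive. Thus

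$$1/\ell_{22}<\alpha/\beta<\ell_{11}.$$

If there is more than one vector, some vector has $\alpha=1$. We check the three cases.

* For $(1,2)$ this is impossible.
* For $(1,3)$ there are two vectors, both equal to $(1,2)$.
* For $(2,2)$ every vector is $(1,1)$ or $(2,2)$.

So all components leave the path at the same interior vertex. That vertex separates $x$ and $y$, and Theorem 3 applies. ∎

For part (b) we need a replacement for Lemma 6.1. Call a numerical semigroup *small* if it is symmetric and has a nonzero element $\le4$. We include $\mathbb N$.

**Lemma 7.1.** *If the semigroup of pole orders of a cuspidal curve $B$ is small, then $B$ is standard and its local value semigroups are small.*

*Proof.* Let $w$ be an eigenfunction of least positive pole order. We will see that $B$ is a complete intersection, so its local semigroups are symmetric. Each of them contains the order of $w-w(P)$, which is at most 4.

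If the semigroup has at most two generators, then $B$ is a tower over $\mathbb C[w]$, and Proposition 4.2 applies.

Otherwise the semigroup is $\langle4,a,b\rangle$, with Apéry set $\{0,a,b,a+b\}$ and $4<a<b$. Its conductor is $c=a+b-3\ge8$. Choose eigenfunctions $f,g$ of pole orders $a,b$. Then $1,f,g,fg$ is a $\mathbb C[w]$-basis of $B$, and $f^2$ has no $fg$-term. Add a multiple of $f$ to $g$, and then complete the squares. This gives

$$f^2=\alpha g+\beta,\qquad g^2=\gamma f+\delta,\qquad \alpha,\beta,\gamma,\delta\in\mathbb C[w].$$

If $\alpha\gamma=0$, then $B$ is a tower over $\mathbb C[w]$. We show that $\alpha\gamma\ne0$ is impossible.

Suppose $\alpha\gamma\ne0$, and take $G$ effective. The subgroup fixing $w$ has order dividing 4. The equations show that its elements have order dividing 3, so it is trivial. All special orbits therefore lie over $w=0$. Two of them would contain at least $2+3$ points, while that fibre has at most 4. Hence $\tilde B=\mathbb C[\tau]$.

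By Lemma 4.1, we may assume that the dualizing module is generated by $d\tau/\tau^c$, where $c$ is even. Up to constants, $w=\tau^4+p\tau^3+q\tau^2$, and no power of $w$ has a $\tau^{c-1}$-term.

If $pq\ne0$, then $w^{c/2-1}$ has such a term. If $p\ne0=q$, then $w^j$ contains all exponents from $3j$ to $4j$, and these intervals cover all integers $\ge6$. Hence $p=0$ and $w$ is even.

The form $dw/J$, with $J=4fg-\alpha\gamma$, also generates the dualizing module. So $J$ is odd. By the Euler–Jacobi formula, $\operatorname{Tr}(h/J)$ is the $fg$-coefficient of $h$. This coefficient therefore vanishes for every even $h$.

Apply this to $h=\tau^2+q/2$, which has trace zero, and to $h^2$. It follows that $h$ is a $\mathbb C(w)$-multiple of $f$ or of $g$. Since $h^2\in\mathbb C(w)$, we get $\alpha\gamma=0$, a contradiction. ∎

*Proof of Theorem 2(b).* We first find a split flag $(E_0,Q)$ whose two factors are small.

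Suppose $r=1$. The curve $C=\{y=0\}$ is reduced, irreducible and Gorenstein, so its value semigroup $S(C)$ is small. Choose functions $u_i$ whose orders generate $S(C)$. Blow up along $C$ until it meets a divisor $E_0$ transversally, at a smooth point $Q$ of the exceptional curve that the strict transforms of the $u_i$ avoid. Monomials in $y$ and the $u_i$ with distinct values span $\mathcal O$ modulo any power of $\mathfrak m$. Hence $\Gamma(E_0,Q)=\mathbb N\times S(C)$.

Suppose $r=2$. By (3), the multiplicity is 4 and $Z=2E_0^*$, with $N=1$. By part (a) we may assume that $X$ is not a hypersurface. Then $\mathcal O/(x,y)\cong\mathbb C[f,g]/(f^2,g^2)$. The versal deformation of this algebra gives

$$\mathcal O=\mathbb C\{x,y\}[f,g]/(f^2-\alpha g-\beta,\ g^2-\gamma f-\delta).$$

Here $\operatorname{Tr}f=\operatorname{Tr}g=0$ and $\operatorname{Tr}(fg)=3\alpha\gamma$.

The function $y/x$ has degree two on $E_0$. After a linear change we may assume $\bar x=t_P^2$ and $\bar y=t_Q^2$. The restriction of $\nu=\nu_{E_0,Q}$ to $\mathbb C\{x,y\}$ has value group $2\mathbb Z^2$, of index 4, so $\nu$ is its only extension. Hence $\nu(\operatorname{Tr}h)\ge\nu(h)$, with equality when $\nu(h)\in2\mathbb Z^2$.

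It follows that $\nu(f),\nu(g)\notin2\mathbb Z^2$. The equations then give $\nu(\alpha g)>\nu(f^2)$ and $\nu(\gamma f)>\nu(g^2)$. So $\nu(\alpha\gamma)>\nu(fg)$, and therefore $\nu(fg)\notin2\mathbb Z^2$. The basis $1,f,g,fg$ thus has values in four different cosets. By Lemmas 2.1 and 5.1 the flag is split, and both factors contain 2.

In both cases Lemmas 7.1 and 5.2 show that $R_{E_0}$ is standard, and that the first factor of each essential flag is small. Now repeat the walk of §6. At each step, the semigroup of pole orders of the next curve is the first factor of the previous forward flag. So Lemma 7.1 replaces Lemma 6.1 throughout. ∎

## 8. Proof of Theorem 4

Consider the following property of a good resolution.

**(H)** Each leaf has a chosen end curve function, the initial forms of these functions generate every $R_E$, and the semigroup condition holds at every node.

Here the semigroup condition says that $d_P$ lies in the semigroup generated by the values $\rho_P$ of the chosen functions, for each double point $P$ on a node. Under (H), $R_E$ has type (II) at nodes and type (I) elsewhere. At every double point, $\Gamma(E,P)$ is generated by the values of the chosen functions.

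The minimal good resolution of a singularity of splice type satisfies (H). At nodes this is the description of the graded ring in [NW3, §5]. Lemma 2.2 carries it along the chains. The same lemma shows that (H) is preserved when a double point is blown up.

Property (H) is also preserved when we blow up a smooth point $P\in E$ of the exceptional curve such that $t_P\in R_E$. Choose a lift of $t_P$ as the function for the new leaf. There are three possibilities.

* If $E$ was a node, nothing changes at $E$.
* If $E$ had valency two, $(\ast)$ gives the semigroup condition at the new node.
* If $E$ was a leaf, discard its old function. The old and new functions have proportional initial forms at all other old divisors. By $(\ast)$, $R_E$ is still generated by the chosen functions.

In each case Lemma 2.2 gives generation at the new divisor.

*Proof of (b).* Let $f$ be prime, and suppose that its strict transform passes through a smooth point $P\in E$ of the exceptional curve. Then $\bar f$ is a scalar multiple of a power of $t_P$.

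If $E$ is a node, then $t_P\in R_E$ because $R_E$ has type (II). Otherwise, either $P$ lies on the chosen end curve of $E$, or $(\ast)$ applies. Again $t_P\in R_E$.

So (H) survives every blow-up in an embedded resolution of the given prime elements. Blow up once more where each strict transform meets the exceptional curve. The given elements can then be chosen as the end curve functions of distinct leaves.

*Proof of (a).* The class group of $X$ is torsion-free [Mu], so an irreducible curve cut out with multiplicity is defined by a prime element. Necessity then follows from (H).

Conversely, suppose that the diagram of the knot satisfies the semigroup condition. Perform a sequence of blow-ups of the combinatorial type that resolves the knot. When a smooth point of a current leaf is required, take the point on its chosen end curve.

When a smooth point $P$ of another divisor $E$ is required, $E$ is a node of the final diagram. The semigroup condition in two old directions gives two independent elements of degree $N$ in $R_E$. Hence $t_P\in R_E$.

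Thus (H) is preserved throughout, and the end curve function of the last leaf cuts out the knot. ∎

## References

[AC] R. Ahmadian, S. D. Cutkosky, *Generating sequences of valuations on simple extensions of domains*, arXiv:2308.05656.

[AM] S. S. Abhyankar, T. T. Moh, *Newton–Puiseux expansion and generalized Tschirnhausen transformation I*, J. Reine Angew. Math. 260 (1973).

[AMO] P. Almirón, J.-J. Moyano-Fernández, A. Olivares-Fernández, *Complete intersection semigroups and end curves on singularities of splice type*, arXiv:2611.14816.

[CDG] A. Campillo, F. Delgado, S. M. Gusein-Zade, *The Alexander polynomial of a plane curve singularity via the ring of functions on it*, Duke Math. J. 117 (2003).

[EN] D. Eisenbud, W. Neumann, *Three-dimensional link theory and invariants of plane curve singularities*, Ann. of Math. Studies 110, 1985.

[LMN] I. Luengo-Velasco, A. Melle-Hernández, A. Némethi, *Links and analytic invariants of superisolated singularities*, J. Algebraic Geom. 14 (2005).

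[LZ] M. Zaidenberg, V. Lin, *An irreducible, simply connected algebraic curve in $\mathbb C^2$ is equivalent to a quasihomogeneous curve*, Soviet Math. Dokl. 28 (1983).

[Mac] S. MacLane, *A construction for prime ideals as absolute values of an algebraic field*, Duke Math. J. 2 (1936).

[MN] N. Moraes de Oliveira, E. Nart, *Defectless polynomials over henselian fields and inductive valuations*, J. Algebra 541 (2020).

[Mu] D. Mumford, *The topology of normal singularities of an algebraic surface and a criterion for simplicity*, Publ. Math. IHÉS 9 (1961).

[MV] J. Martín-Morales, L. Vos, *Normal surface singularities with an integral homology sphere link related to space monomial curves with a plane semigroup*, arXiv:2008.10918.

[N] W. Neumann, *Abelian covers of quasihomogeneous surface singularities*, Proc. Sympos. Pure Math. 40 (1983).

[NO] A. Némethi, T. Okuma, *On the Casson invariant conjecture of Neumann–Wahl*, J. Algebraic Geom. 18 (2009).

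[NP] W. Neumann, A. Pichon, *Complex analytic realization of links*, arXiv:math/0610348.

[NW1] W. Neumann, J. Wahl, *Casson invariant of links of singularities*, Comment. Math. Helv. 65 (1990).

[NW2] W. Neumann, J. Wahl, *Complete intersection singularities of splice type as universal abelian covers*, Geom. Topol. 9 (2005), 699–755.

[NW3] W. Neumann, J. Wahl, *Complex surface singularities with integral homology sphere links*, Geom. Topol. 9 (2005), 757–811.

[P] P. Portilla Cuadrado, *A reduction theorem for Lê's conjecture*, arXiv:2610.10418.

[S] D. Siersma, *Variation mappings on singularities with a 1-dimensional critical locus*, Topology 30 (1991).

[W] J. Wahl, *Splice diagrams and splice-quotient surface singularities*, arXiv:2202.00587.
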